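\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cov}{\mathop{\rm cov}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\mmle}{\widehat\tau_M}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\numberwithin{equation}{section}

\title{An elementary proof of adaptive contraction for the horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Pas, Szab\'o and van der Vaart proved that the horseshoe posterior in the sparse normal means model adapts to an unknown number $p_n$ of signals. It contracts at the rate $\sqrt{p_n\log n}$, whether the global scale is estimated by maximum marginal likelihood or given a prior. We give a short, self-contained proof of their theorems, including their bound on the estimated scale. A coupling controls the mean of the score, and one integration by parts controls its fluctuations at all scales at once. No asymptotic expansions, entropy bounds or numerical integration are needed. One further likelihood comparison improves the rate to the minimax rate $\sqrt{p_n\log(n/p_n)}$.
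\end{abstract}

\section{Introduction}

Many large data sets contain only a few signals, and their number is rarely known. The basic model for this situation has observations $Y^n=(Y_1,\ldots,Y_n)$ with
\[
Y_i=\theta_{0,i}+\eps_i,\qquad i=1,\ldots,n,
\]
where the $\eps_i$ are independent standard normal variables. At most $p_n$ coordinates of $\theta_0$ differ from zero. Throughout, $p_n\to\infty$ and $p_n/n\to0$.

The \emph{horseshoe prior} \cite{CPS} with global scale $\tau>0$ draws the coordinates independently according to
\begin{equation}\label{eq:prior}
\theta_i\given\lambda_i,\tau\sim\mathcal N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1),
\end{equation}
where $C^+(0,1)$ is the standard half-Cauchy distribution. Its posterior contracts at the minimax rate if $\tau$ is tuned to $p_n$ \cite{PKV}. Van der Pas, Szab\'o and van der Vaart \cite{PSV} removed the need to know $p_n$. They showed that the maximum marginal likelihood estimator (MMLE) of $\tau$ is at most of order $(p_n/n)\sqrt{\log(n/p_n)}$, and that both the empirical Bayes and the hierarchical Bayes posterior contract at the rate $\sqrt{p_n\log n}$.

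The difficulty lies in the score function for $\tau$. In \cite{PSV} it is analysed through twelve supporting results. These comprise uniform expansions of three integrals, second moment bounds for the score and its increments, and entropy bounds for chaining. The sign of the expected score for $\tau$ away from zero is checked by numerical integration. Paul and Chakrabarti \cite{PC} adapted this line of proof to three-parameter beta normal priors. Banerjee, Castillo and Villers \cite{BCV} found the sharp constant for the MMLE in a multiple testing setting, which is finer information than contraction requires.

We prove the three theorems of \cite{PSV}, with no additional assumptions, from two short lemmas. There are three simplifications.
\begin{enumerate}
\item The score increases with $|y|$ and has mean zero under the Bayesian marginal distribution. A draw from that distribution is a standard normal variable multiplied by a factor larger than one. This coupling gives both the sign and the order of the expected score under pure noise, for every $\tau\in(0,1]$.
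\item The derivative of the score in $y$ is at most $6\tau e^{y^2/2}$. After an integration by parts, the fluctuations of the truncated score are therefore bounded by $\tau$ times one random variable that does not depend on $\tau$. Markov's inequality then takes the place of chaining.
\item The shrinkage of a signal is bounded by Jensen's inequality, in the same way for all sizes of the signal.
\end{enumerate}
The third step also leads to the exact rate $\sqrt{p_n\log(n/p_n)}$, which we have not found in the literature for these two procedures. For the empirical Bayes spike-and-slab posterior that rate was obtained in \cite{CM}, by bounding the estimated weight from both sides. Song \cite{Song} obtained it adaptively for polynomially tailed priors, with a tailored hyper prior and a bound on the signals.

The overall plan is that of \cite{PSV}: separate signals from noise, show that the likelihood decreases beyond the optimal scale, and apply Bayes's formula to $\tau$. The monotonicity of the score is also proved there, and the study of the MMLE through its score goes back to \cite{JS}. Versions of Lemma~\ref{lem:shrink}(i) appear in \cite{PKV,PSV}. The coupling is a quantitative form of the classical stochastic ordering argument, and the integration by parts is the device behind Koksma's inequality. Bounding shrinkage by the logarithm of a marginal density is an idea familiar from \cite{JZ}. No result of these papers is used in the proofs.

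Section~\ref{sec:mmle} introduces the MMLE and the key inequality for the likelihood. Section~\ref{sec:rates} states the contraction results. The appendices contain the remaining proofs.

\subsection{Notation}

The posterior for fixed $\tau$ is $\Pi_\tau(\cdot\given Y^n)$, and the hierarchical posterior is $\Pi(\cdot\given Y^n)$. The set of vectors with at most $p$ nonzero coordinates is $\ell_0[p]$. We abbreviate
\[
p=p_n,\qquad L=\log(n/p),\qquad b=\sqrt{2L},\qquad \tau_n=(p/n)\sqrt L,
\]
and take $n$ so large that $L\ge1$. The variable $Z$ is standard normal with density $\phi$; recall that $P(|Z|>t)\le e^{-t^2/2}$ for $t\ge0$. Constants implied by $\lesssim$ depend only on those in Conditions~\ref{c1}--\ref{c4} below. All limits are uniform in $\theta_0\in\ell_0[p]$.

\section{Maximum marginal likelihood estimator}\label{sec:mmle}

Consider one coordinate of the Bayesian model, and let $\kappa=1/(1+\tau^2\lambda^2)$ be the shrinkage weight of \cite{CPS}. Then
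\begin{equation}\label{eq:conj}
Y\given\lambda\sim\mathcal N(0,1/\kappa),\qquad
\theta\given\lambda,Y=y\sim\mathcal N\bigl((1-\kappa)y,\,1-\kappa\bigr).
\end{equation}
We write $\psi_\tau$ for the marginal density of $Y$, and $\av{\cdot}_{\tau,y}$ or simply $\av{\cdot}$ for the conditional expectation given $Y=y$. The log marginal likelihood and the score are
\[
\Lambda(\tau)=\sum_{i=1}^n\log\psi_\tau(Y_i),\qquad
m_\tau(y)=\tau\frac{\partial}{\partial\tau}\log\psi_\tau(y).
\]
The MMLE $\mmle$ is any maximizer of $\Lambda$ over $[1/n,1]$.

The only probabilistic information that we need about $\Lambda$ is the following inequality.

\begin{proposition}\label{prop:key}
There are a universal constant $c_1>0$ and events $\Omega_n$, depending only on $\eps_1,\ldots,\eps_n$, such that $P(\Omega_n)\to1$ and, for large $n$, on $\Omega_n$,
\begin{equation}\label{eq:key}
\Lambda'(\tau)\le p\Bigl(\frac6\tau-\frac{c_1}{\tau_n}\Bigr)
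\qquad\text{for all }\tau\in[p/n,1]\text{ and }\theta_0\in\ell_0[p].
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mmle}.
\end{proof}

The positive term accounts for the signals and the largest noise variables. The negative term is the pull of the remaining noise towards $\tau=0$.

\section{Contraction rates}\label{sec:rates}

We say that a random distribution $\Pi_n$ \emph{contracts at the rate} $r_n$ if, for every $M_n\to\infty$,
\[
\sup_{\theta_0\in\ell_0[p]}\E_{\theta_0}\Pi_n\bigl(\theta:\|\theta-\theta_0\|_2\ge M_nr_n\bigr)\to0.
\]
The minimax rate is $\sqrt{pL}$ \cite{DJHS}. Theorems~\ref{thm:mmle}, \ref{thm:eb} and~\ref{thm:hb} below contain Theorems~3.1, 3.2 and~3.7 of \cite{PSV}.

\subsection{Empirical Bayes}

\begin{cond}\label{c1}
For some constant $C$, the estimator $\widehat\tau_n$ satisfies
\[
\inf_{\theta_0\in\ell_0[p]}P_{\theta_0}\bigl(1/n\le\widehat\tau_n\le C\tau_n\bigr)\to1.
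\]
\end{cond}

\begin{theorem}\label{thm:mmle}
Condition~\ref{c1} holds for $\widehat\tau_n=\mmle$.
\end{theorem}

\begin{proof}
For large $n$ we have $6\tau_n/c_1\ge p/n$. On $\Omega_n$, inequality \eqref{eq:key} then shows that $\Lambda'<0$ on $(6\tau_n/c_1,1]$. Hence $\mmle\le6\tau_n/c_1$.
\end{proof}

\begin{theorem}\label{thm:eb}
Under Condition~\ref{c1}, the plug-in posterior $\Pi_{\widehat\tau_n}(\cdot\given Y^n)$ contracts at the rate $\sqrt{p\log n}$. This applies in particular to the MMLE.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:eb}.
\end{proof}

\subsection{Hierarchical Bayes}

Now give $\tau$ a prior density $\pi_n$. Fix any constant $a>0$ and put $t_n=a\tau_n$. For large $n$ the interval $[t_n/2,t_n]$ lies in $[p/n,1]$.

\begin{cond}\label{c2}
The density $\pi_n$ vanishes outside $[1/n,1]$.
\end{cond}

\begin{cond}\label{c3}
$\int_{t_n/2}^{t_n}\pi_n(\tau)\,d\tau\gtrsim e^{-cp}$ for some constant $c>0$.
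\end{cond}

\begin{cond}\label{c4}
$\int_{t_n/2}^{t_n}\pi_n(\tau)\,d\tau\gtrsim t_n$.
\end{cond}

The conditions of \cite{PSV} are the special case in which $a$ takes one particular value and $c$ is at most a given constant. As noted there, the uniform and truncated Cauchy priors on $[1/n,1]$ satisfy Condition~\ref{c4}. They also satisfy Condition~\ref{c3} when $p\gtrsim\log n$.

Let $\sigma_n$ be the smallest minimizer of $\Lambda$ over $[t_n/2,t_n]$. For $K\ge1$ define the random set
\[
T_K=\bigl\{\tau\in[1/n,1]:\Lambda(\tau)\ge\Lambda(\sigma_n)-Kp\bigr\}.
\]

\begin{lemma}\label{lem:hb}
The following hold for large $n$.
\begin{itemize}
\item[(i)] On $\Omega_n$ we have $T_K\subset[1/n,CK\tau_n]$ for all $K\ge1$, where $C\ge1$ depends only on $a$.
\item[(ii)] Assume Condition~\ref{c2}. Put $K=c+1$ under Condition~\ref{c3}, or $K=1+(\log n)/p$ under Condition~\ref{c4}. Then $\Pi(\tau\notin T_K\given Y^n)\lesssim e^{-p}$.
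\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:hb}.
\end{proof}

\begin{theorem}\label{thm:hb}
Under Conditions~\ref{c2} and~\ref{c3}, the hierarchical posterior contracts at the rate $\sqrt{p\log n}$. Under Conditions~\ref{c2} and~\ref{c4}, it contracts at the rate $\sqrt{(p+\log n)\log n}$, and hence also at the rate $\sqrt p\,\log n$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:thmhb}.
\end{proof}

\subsection{The exact logarithm}

The factor $\log n$ arises because a scale as small as $1/n$ can shrink signals too much. Such shrinkage costs likelihood, however, and so it is limited on $T_K$. This gives the following supplement, on which none of the preceding results depend.

\begin{theorem}\label{thm:exact}
The MMLE plug-in posterior contracts at the minimax rate $\sqrt{p\log(n/p)}$. So does the hierarchical posterior under Conditions~\ref{c2} and~\ref{c3}. Under Conditions~\ref{c2} and~\ref{c4}, the latter contracts at the rate $\sqrt{(p+\log n)\log(n/p)}$.
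\end{theorem}

\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\appendix

\section{Proof of the inequality for the marginal likelihood}\label{app:mmle}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Define
\[
N(t)=\#\{i\le n:|\eps_i|>t\},\qquad W=\int_0^b|N(t)-\E N(t)|\,e^{t^2/2}\,dt,
\]
and let $\Omega_n=\{N(b)\le2p,\ W\le p^{-1/4}n/b\}$. The binomial variable $N(t)$ has mean and variance at most $ne^{-t^2/2}$, which equals $p$ at $t=b$. Hence $P(N(b)>2p)\le1/p$, and
\[
\E W\le\sqrt n\int_0^be^{t^2/4}\,dt\le\sqrt n\int_0^be^{bt/4}\,dt\le\frac{4n}{b\sqrt p}.
\]
Thus $P(\Omega_n^c)\le p^{-1}+4p^{-1/4}\to0$.

By Lemma~\ref{lem:score}, $m_\tau$ is even and $|m_\tau|\le1$. We replace each $Y_i$ by $|\eps_i|\wedge b$. This changes at most $p+N(b)$ terms of $\tau\Lambda'(\tau)=\sum_im_\tau(Y_i)$, each by at most $2$. On $\Omega_n$, therefore,
\[
\tau\Lambda'(\tau)\le6p+\sum_{i=1}^nm_\tau(|\eps_i|\wedge b)
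=6p+nm_\tau(0)+\int_0^bN(t)\,m_\tau'(t)\,dt.
\]
By Lemma~\ref{lem:score}(i), the last sum exceeds its expectation by at most $6\tau W$. That expectation is at most $n\E m_\tau(Z)$, by monotonicity. For $\tau\ge p/n$ we have $\log(2/\tau)\le b^2$, so $\E m_\tau(Z)\le-c_0\tau/b$ by Lemma~\ref{lem:score}(ii). Altogether,
\[
\tau\Lambda'(\tau)\le6p-\bigl(c_0-6p^{-1/4}\bigr)\frac{n\tau}{b}.
\]
Since $n/b=p/(\sqrt2\,\tau_n)$ and $p\to\infty$, this gives \eqref{eq:key} with $c_1=c_0/2$.
\end{proof}

\section{Proofs of the contraction results}

Let $S$ be the support of $\theta_0$, and put
\[
R_\tau=\int\|\theta-\theta_0\|_2^2\,d\Pi_\tau(\theta\given Y^n),\qquad
Q_\tau=\sum_{i\in S}Y_i^2\av{\kappa}_{\tau,Y_i}.
\]
By Lemma~\ref{lem:shrink}(ii),
\begin{equation}\label{eq:Q}
Q_\tau\le8p\log(2/\tau)\le8p\log(2n),\qquad \tau\in[1/n,1].
\end{equation}

\begin{lemma}\label{lem:risk}
For every $K\ge1$ there is a random variable $V_K\ge0$ with $\E V_K\lesssim KpL$ such that $R_\tau\le V_K+2Q_\tau$ for all $0<\tau\le K\tau_n\wedge1$.
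\end{lemma}

\begin{proof}
For $i\in S$ use $(\theta_i-\theta_{0,i})^2\le2\eps_i^2+2(\theta_i-Y_i)^2$. By \eqref{eq:conj}, the posterior mean of $(\theta_i-Y_i)^2$ is
\[
\av{1-\kappa+\kappa^2Y_i^2}\le1+Y_i^2\av\kappa.
\]
For $i\notin S$ we have $Y_i=\eps_i$, and the posterior mean of $\theta_i^2$ is
\[
\av{1-\kappa+(1-\kappa)^2\eps_i^2}\le(1+\eps_i^2)\av{1-\kappa}.
\]
In view of Lemma~\ref{lem:shrink}(i) we can take
\[
V_K=2\sum_{i\in S}(1+\eps_i^2)+\sum_{i\notin S}\min\bigl\{1+\eps_i^2,\ 6K\tau_ne^{\eps_i^2/2}\bigr\}.
\]
Use the second entry of the minimum if $|\eps_i|\le b$, and the first otherwise. This gives
\[
\E V_K\le4p+n\bigl[12K\tau_nb\,\phi(0)+2b\phi(b)+2P(|Z|>b)\bigr]\lesssim Kn\tau_nb+pb\lesssim KpL.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eb}}\label{app:eb}

We may assume that $C\ge1$ in Condition~\ref{c1}, and $C\tau_n\le1$ for large $n$. On the event $\{1/n\le\widehat\tau_n\le C\tau_n\}$ we have $R_{\widehat\tau_n}\le V_C+16p\log(2n)$, by Lemma~\ref{lem:risk} and \eqref{eq:Q}. Markov's inequality gives
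\[
\E_{\theta_0}\Pi_{\widehat\tau_n}\bigl(\|\theta-\theta_0\|_2\ge M_n\sqrt{p\log n}\given Y^n\bigr)
\le o(1)+\frac{\E V_C+16p\log(2n)}{M_n^2\,p\log n}\to0.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:hb}}\label{app:hb}

(i). Put $A=\max(a,12/c_1)$. On $\Omega_n$, inequality \eqref{eq:key} gives $\Lambda'(\tau)\le6p/\tau$ on $[\sigma_n,A\tau_n]$ and $\Lambda'(\tau)\le-c_1p/(2\tau_n)$ on $[A\tau_n,1]$. Hence, for $\tau\in T_K$ with $\tau\ge A\tau_n$,
\[
-Kp\le\Lambda(\tau)-\Lambda(\sigma_n)\le6p\log\frac{2A}a-\frac{c_1p}2\Bigl(\frac\tau{\tau_n}-A\Bigr).
\]
This forces $\tau/\tau_n\le CK$.

(ii). The posterior density of $\tau$ is proportional to $\pi_ne^{\Lambda}$. We have $\Lambda<\Lambda(\sigma_n)-Kp$ on $[1/n,1]\setminus T_K$, and $\Lambda\ge\Lambda(\sigma_n)$ on $[t_n/2,t_n]$. Therefore
\[
\Pi(\tau\notin T_K\given Y^n)\le e^{-Kp}\Big/\int_{t_n/2}^{t_n}\pi_n(\tau)\,d\tau.
\]
This is $\lesssim e^{-p}$ in both cases; in the second we use $t_n\ge1/n$.\qed

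\subsection{Proof of Theorem~\ref{thm:hb}}\label{app:thmhb}

Take $C$ and $K$ from Lemma~\ref{lem:hb}. Condition on $\tau$, and apply Markov's inequality and Lemma~\ref{lem:risk}. On $\Omega_n$ this gives, for every $r>0$,
\begin{equation}\label{eq:hb}
\Pi\bigl(\|\theta-\theta_0\|_2\ge r\given Y^n\bigr)\lesssim e^{-p}+r^{-2}\Bigl(V_{CK}+\sup_{\tau\in T_K}Q_\tau\Bigr).
\end{equation}
By \eqref{eq:Q}, the expectation of the bracket is $\lesssim Kp\log n$. Since $P(\Omega_n)\to1$, the posterior contracts at the rate $\sqrt{Kp\log n}$. Finally, $Kp=(c+1)p$ under Condition~\ref{c3}, and $Kp=p+\log n$ under Condition~\ref{c4}.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We show that, for large $n$ and all data,
\begin{equation}\label{eq:Qsharp}
\sup_{\tau\in T_K}Q_\tau\lesssim KpL.
\end{equation}
The claims for the hierarchical posterior then follow from \eqref{eq:hb}. For the MMLE take $a=1$ and note that $\mmle\in T_1$. We can then use \eqref{eq:Qsharp} instead of \eqref{eq:Q} in Appendix~\ref{app:eb}.

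Write $\sigma=\sigma_n$, so that $\log(2/\sigma)\le2L$. If $\tau\ge\sigma$, then $Q_\tau\le16pL$ by the first inequality in \eqref{eq:Q}. So let $\tau\in T_K$ with $\tau<\sigma$.

Differentiating $\psi_s(0)=\phi(0)\,\E(1+s^2\lambda^2)^{-1/2}$ gives $m_s(0)=-\av{1-\kappa}_{s,0}$. By Lemmas~\ref{lem:score}(i) and~\ref{lem:shrink}(i), we thus have $m_s(y)\ge m_s(0)\ge-6s$ for $s\le1$. Integrating $m_s(y)/s$ over $[\tau,\sigma]$ yields
\[
d(y):=\log\frac{e^{6\sigma}\psi_\sigma(y)}{\psi_\tau(y)}\ge0\qquad\text{for all }y.
\]
Apply the first inequality of Lemma~\ref{lem:shrink}(ii) at $\tau$, then $d(y/\sqrt2)\ge0$, and then the second inequality of that lemma at $\sigma$:
\[
y^2\av\kappa_{\tau,y}\le4\log\frac{\psi_\tau(y/\sqrt2)}{\psi_\tau(y)}
\le4\log\frac{e^{6\sigma}\psi_\sigma(y/\sqrt2)}{\psi_\tau(y)}\le8\log\frac2\sigma+4d(y).
\]
Because $d\ge0$,
\[
\sum_{i\in S}d(Y_i)\le\sum_{i=1}^nd(Y_i)=6n\sigma+\Lambda(\sigma)-\Lambda(\tau)\le6ap\sqrt L+Kp.
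\]
Hence $Q_\tau\le16pL+24ap\sqrt L+4Kp$, which proves \eqref{eq:Qsharp}.\qed

\section{Two lemmas on a single observation}

Let $0<\tau\le1$. In the model \eqref{eq:conj} substitute $u=\sqrt{1-\kappa}$, and put
\[
D=u^2+\tau^2(1-u^2),\qquad w=\frac1{1+\lambda^2}=\frac{\tau^2\kappa}D.
\]
Since $d\lambda=du/(\tau\kappa^{3/2})$,
\begin{equation}\label{eq:psi}
\psi_\tau(y)=\int_0^\infty\sqrt\kappa\,\phi(\sqrt\kappa\,y)\,\frac{2w}\pi\,d\lambda
=\frac{2\phi(0)}\pi\int_0^1\frac\tau D\,e^{-(1-u^2)y^2/2}\,du.
\end{equation}
The conditional density of $u$ given $Y=y$ is proportional to the last integrand.

\begin{lemma}\label{lem:shrink}
For all $0<\tau\le1$ and $y\in\mathbb R$,
\begin{itemize}
\item[(i)] $\av{1-\kappa}\le6\tau e^{y^2/2}/(1+y^2)$;
\item[(ii)] $y^2\av\kappa\le4\log\bigl(\psi_\tau(y/\sqrt2)/\psi_\tau(y)\bigr)\le8\log(2/\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J(y)=\int_0^1e^{-(1-u^2)y^2/2}\,du$. With $v=1-u$ we have $v\le1-u^2\le2v$, so that
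\[
J(y)\le\int_0^1e^{-vy^2/2}\,dv\le\frac3{1+y^2},\qquad
J(y/\sqrt2)\le\int_0^1e^{-vy^2/4}\,dv=4\int_0^{1/4}e^{-vy^2}\,dv\le4J(y).
\]

(i). We have $D\ge u^2$ everywhere, and $D\le2\tau^2$ for $u\le\tau$. Hence
\[
\av{u^2}=\frac{\int_0^1u^2D^{-1}e^{u^2y^2/2}\,du}{\int_0^1D^{-1}e^{u^2y^2/2}\,du}\le\frac{e^{y^2/2}J(y)}{1/(2\tau)}.
\]

(ii). By Jensen's inequality, \eqref{eq:psi} and $\tau^2\le D\le1$,
\[
e^{y^2\av\kappa/4}\le\av{e^{\kappa y^2/4}}=\frac{\psi_\tau(y/\sqrt2)}{\psi_\tau(y)}\le\frac{J(y/\sqrt2)}{\tau^2J(y)}\le\frac4{\tau^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:score}
For all $0<\tau\le1$, the function $m_\tau$ is even, $|m_\tau|\le1$, and
\begin{itemize}
\item[(i)] $0\le m_\tau'(y)\le6\tau e^{y^2/2}$ for $y\ge0$;
\item[(ii)] $\E m_\tau(Z)\le-c_0\tau/\sqrt{\log(2/\tau)}$, for a universal constant $c_0>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $u$ we have $\tau\,\partial_\tau\log(\tau/D)=1-2w$. So \eqref{eq:psi} gives
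\[
m_\tau(y)=1-2\av w,
\]
which is even and lies in $[-1,1]$.

(i). The conditional density depends on $y$ through the factor $e^{-\kappa y^2/2}$. Hence $m_\tau'(y)=2y\cov(w,\kappa\given Y=y)$. This covariance is nonnegative, because $w$ and $\kappa$ both decrease in $\lambda$. It also equals
\[
\av w\av{1-\kappa}-\av{w(1-\kappa)}\le\av{1-\kappa}.
\]
Now apply Lemma~\ref{lem:shrink}(i) and $2y\le1+y^2$.

(ii). For $|y|\le1$, the $\mathcal N(0,v)$ density at $y$ decreases in $v\ge1$. So $\psi_\tau(y)$ decreases in $\tau$, and $m_\tau(y)\le0$. For $|y|\ge B:=\sqrt{32\log(2/\tau)}$, the inequality $w\le\kappa$ and Lemma~\ref{lem:shrink}(ii) give $m_\tau(y)\ge1-2\av\kappa\ge1/2$.

Let $Y=Z\sqrt{1+\tau^2\lambda^2}$, with $\lambda\sim C^+(0,1)$ independent of $Z$. Then $Y$ has density $\psi_\tau$. Also $\E m_\tau(Y)=1-2\E w=0$, because $\lambda$ and $1/\lambda$ have the same distribution. Since $|Y|\ge|Z|$, part (i) shows that $m_\tau(Y)-m_\tau(Z)\ge0$. This difference is at least $1/2$ when $1/2<|Z|\le1$ and $\lambda>2B/\tau$, as then $|Y|>B$. Using $P(\lambda>x)\ge1/(\pi x)$ for $x\ge1$, we conclude that
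\[
-\E m_\tau(Z)=\E\bigl[m_\tau(Y)-m_\tau(Z)\bigr]\ge\frac12\,P\bigl(\tfrac12<|Z|\le1\bigr)\,\frac\tau{2\pi B}.\qedhere
\]
\end{proof}

\end{document}
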